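\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amscd}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\bu}{\bullet}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\kb}{\bar k}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\HC}{HC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
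\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Integral duality of 1-motives]
{Integral duality of Albanese and Picard 1-motives over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach an Albanese 1-motive $M_n(X)$ and a Picard 1-motive $M^n(X)$ to
every separated (simplicial) scheme $X$ of finite type over a field and every
$n\ge 0$, and we prove that they are Cartier dual. The field may be imperfect,
$X$ may be singular, and the characteristic is not inverted. The two 1-motives
are built from the Albanese schemes and from the Picard schemes of cdh
hypercoverings of $X$. The main point is that the result stabilizes as the
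hypercovering is refined; this is proved without resolution of singularities.
For $n=1$, a perfect field and a smooth simplicial scheme with a normal
crossings compactification, one recovers the duality theorem of Ramachandran.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Albanese variety of a smooth projective variety is defined by a universal
property and the Picard variety by a moduli problem, and the two turn out to be
dual. N.~Ramachandran \cite{R1} carried this over to 1-motives. He works over a
perfect field, with a smooth simplicial scheme having a smooth projective
compactification whose boundary has normal crossings. He builds a 1-motive $M_1$
from Albanese schemes and a 1-motive $M^1$ from the Picard scheme of the
compactification. His main theorem says that they are Cartier dual.

We prove this duality in every degree, for every scheme, over every field, and
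without inverting the characteristic. We first extend the two constructions, and
obtain 1-motives $m_n(U)$ and $m^n(U)$ for any simplicial scheme $U$ and any
$n\ge0$. They are dual (Theorem \ref{duality}). They are not yet the right
invariants of a scheme, since they do not satisfy descent. Our main result
(Theorem \ref{main}) is the following.

\medskip
\noindent\emph{Let $X$ be a separated (simplicial) scheme of finite type over an
arbitrary field $k$, and let $n\ge 0$. As $U$ runs over the cdh hypercoverings of
$X$, the inverse system $m_n(U)$ and the direct system $m^n(U)$ are essentially
constant. Their limits $M_n(X)$ and $M^n(X)$ are Deligne 1-motives over $k$,
functorial in $X$ and naturally Cartier dual.}
\medskip

If the terms of $X$ are normal and geometrically reduced, then $M_1(X)=m_1(X)$
(Theorem \ref{normal}). So the 1-motives of \cite{R1}, Serre's Albanese variety
over any field, and the 1-motives of curves of Deligne and Lichtenbaum are special
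cases. Our 1-motives commute with passage to the separable closure, and up to
isogeny with passage to the algebraic closure. The isogeny cannot be avoided
(Example \ref{exinsep}). The main result becomes false if all proper
hypercoverings are allowed (Example \ref{exfrob}).

Up to isogeny, stabilization is a matter of descent for the h-topology. The
difficulty is to exclude an infinite chain of isogenies. We do this by producing
one 1-motive which maps compatibly to all the $m_n(U)$, namely the Albanese
1-motive of a smooth simplicial scheme $Y$ obtained from de Jong's alterations.
There is no reason for $Y$ to refine $U$. The maps come instead from Yoneda's
lemma, and from the fact that the cohomology of smooth schemes with coefficients
in a semiabelian variety extends to a cdh sheaf on all schemes.

Here is what was known. In characteristic zero, Picard 1-motives were constructed
in degree one in \cite{BS,R1} and in all degrees in \cite{BRS,R2}. Over a perfect
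field of characteristic $p$, the most complete result is that of
L.~Barbieri-Viale and B.~Kahn \cite{BK}, who obtain dual Albanese and Picard
1-motives in all degrees after inverting $p$; see also \cite{R2,Ma}. Without
inverting $p$, F.~Andreatta and Barbieri-Viale \cite{AB} showed that the Picard
1-motive in degree one is well defined over a perfect field, using generically
\'etale hypercoverings. They left open whether the higher ones are integrally well
defined. (For $p$-adic cohomology, such hypercoverings do not suffice in higher
degrees \cite{ESS}.) Over imperfect fields, Albanese varieties are constructed in
\cite{Wi,Sch}, but the theory envisaged in the introduction of \cite{R2} is one
over the perfect closure and up to $p$-isogeny. A proof of resolution of
singularities in characteristic $p$ has recently been announced (see
\cite[Remark 2]{PS}). We do not use it, and over an imperfect field smooth
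hypercoverings need not exist in any case.

Several tools are borrowed. The Albanese variety is constructed from the Picard
scheme as by Serre \cite{Se}, with the compactification chosen as by Schr\"oer
\cite{Sch}. The higher simplicial Picard functor is modelled on \cite{R2}. The
duality with formal groups is that of Laumon and Russell \cite{Ru}. The use of
schemes with trivial N\'eron--Severi group goes back to \cite{AyB}. The extension
of a cohomology theory to singular schemes by pulling back a motivic spectrum,
and its comparison with a left Kan extension, follow \cite{EM,BEM}.

Our results concern Deligne 1-motives, which correspond to homology modulo
torsion. We do not prove a finiteness theorem for the torsion which is discarded.

\subsection{Notations}
The field $k$ has characteristic $p\ge 0$, and $k_s\subset\kb$ are a separable
and an algebraic closure. \emph{In \S\S\ref{large}--\ref{defs}, $k$ is separably
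closed.}

Schemes are separated and of finite type over the ground field, except for group
schemes, test schemes and spectra of valuation rings. A scheme is also regarded as
a constant simplicial scheme. Groups are commutative and are viewed as fppf
sheaves.

A 1-motive $[L\to G]$ has $L$ a lattice and $G$ semiabelian \cite[\S10]{De}. Its
Cartier dual is denoted by a star, and $G^*$ is the dual of $[0\to G]$. Groups of
morphisms of 1-motives are torsion-free. An isogeny is a morphism which becomes
invertible when these groups are tensored with $\Q$. Its degree is the index of
the map of lattices times the order of the kernel of the map of semiabelian
varieties. The degree is multiplicative, and equals $1$ only for isomorphisms.

$H^{\sa}$ is the largest semiabelian subgroup of an algebraic group $H$.

$[A,B]$ is the group of homotopy classes of chain maps from $A$ to $B$.

A cofiltered (filtered) system is \emph{essentially constant} if it is isomorphic
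to a constant one as a pro-object (ind-object).

\section{Large groups}\label{large}

Over an imperfect field, the field of constants of a scheme may be inseparable.
The group of connected components must then be replaced by a formal group.

\subsection{Formal groups}
Cartier duality $T\mapsto\hat T$ is an anti-equivalence between the abelian
categories of affine group schemes and of formal groups, that is, groups which are
filtered unions of finite schemes \cite[Ch.~II]{Dem}. The finite closed subschemes
of an algebraic group $H$ make up a formal group, through which every morphism
from a formal group or a finite scheme to $H$ factors. Hence cokernels of formal
groups keep their universal property with respect to algebraic groups.

For a finite scheme $S$, let $T_S$ be the Weil restriction of $\gm$ from $S$ to
$k$, and put $D_S=\hat T_S$. Since $\hat T(S)=\Hom(T,T_S)=\Hom(D_S,\hat T)$, we
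have
\begin{equation}\label{free}
\Hom(D_S,H)=H(S)\qquad\text{for $H$ formal or algebraic.}
\end{equation}
From now on, formal groups are assumed to have duals of finite type.

\begin{definition}
A \emph{large group} is a sheaf $A$ isomorphic to $G\times F$, with $G$
semiabelian and $F$ formal.
\end{definition}

The term is from \cite{R1}, where $F$ is \'etale. As $\Hom(G,F)=0$, the subgroup
$A^{\sa}=G$ and the quotient $A^f=A/G$ are functorial in $A$.

\subsection{Cartier duality}
Let $\mathcal A$ be the category of complexes $[\hat T\to G]$, with $G$
semiabelian and $T$ smooth, connected and affine. Let $\mathcal P$ be the category
of complexes $[L\to P]$, with $L$ a lattice and $P$ an extension of an abelian
variety by a smooth connected affine group. Both contain the 1-motives.

Let $M=[\hat T\to G]$ be in $\mathcal A$. Let $B$ be the abelian quotient of $G$,
let $L$ be the character group of its torus, and let $v:\hat T\to B$ be the induced
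map. Denote by $P_M$ the sheaf of classes of pairs consisting of an extension of
$B$ by $\gm$ and a lifting of $v$ to it. Pushing out $G$ along characters gives a
complex $M^*=[L\to P_M]$. For 1-motives this is Deligne's dual
\cite[10.2.11]{De}.

\begin{lemma}\label{cartier}
{\rm (i)} The splittings of an extension of $\hat T$ by $\gm$ over a $k$-algebra
$R$ form a torsor under $T_R$.

{\rm (ii)} The functor $M\mapsto M^*$ is an anti-equivalence from $\mathcal A$ to
$\mathcal P$.
\end{lemma}

\begin{proof}
Over a perfect field this is in \cite[\S1]{Ru}. We give the argument in general.

(i) Write $\hat T$ as a union of finite schemes $F_j$. Let $N_j$ be the projective
$R$-module of sections over $(F_j)_R$ of the line bundle underlying the extension.
The group law makes $\varinjlim N_j^\vee$ a commutative $R$-algebra, whose spectrum
is the scheme of splittings. This algebra is faithfully flat, and the assertion
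follows.

(ii) By (i), $P_M$ is an extension of $B^*$ by $T$. In terms of the Poincar\'e
biextension $\Pi$, its points are pairs $(q,\sigma)$, with $q\in B^*$ and $\sigma$
a multiplicative section of $\chi\mapsto\Pi_{v(\chi),q}$. Conversely, an extension
$P$ of $B^*$ by $T$ gives by pushout a homomorphism
$\hat T\to\mathcal Ext^1(B^*,\gm)=B$. The map $(q,\sigma)\mapsto\sigma(\chi)$
identifies $\chi_*P_M$ with $\Pi_{v(\chi),-}$, and a point $y$ of $P$ gives the
section $\chi\mapsto\chi_*y$. So we have mutually inverse natural bijections between
$\Hom(\hat T,B)$ and $\Ext^1(B^*,T)$. In the same way $G$ corresponds to a map
$L\to B^*$. The liftings of $\hat T\to B$ to $G$, and the liftings of $L\to B^*$ to
$P$, both correspond to trivializations of the biextension $\Pi$ pulled back to
$\hat T\times L$. Thus the objects of both categories are described by the same
data. So are the morphisms, because there are no nonzero homomorphisms, in either
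direction, between an abelian variety and a smooth connected affine group.
\end{proof}

\subsection{Homology}\label{homol}
The termwise homology of a complex in $\mathcal A$ or $\mathcal P$ need not be a
1-motive. We remove its torsion as follows. Let $H$ be an algebraic group.

For $u:F\to H$ with $F$ formal, put $F_0=u^{-1}(H^{\sa})$. Let $F_0/F_1$ be the
largest lattice quotient of $F_0$; it is dual to the maximal torus of the dual of
$F_0$. Let $H_1$ be the schematic closure of $u(F_1)$. We put
$$[F\to H]^\flat=[F_0/F_1\to H^{\sa}/H_1].$$
It is the universal 1-motive receiving a map from $[F_0\to H^{\sa}]$.

For $u:L\to H$ with $L$ a finitely generated abelian group, let
$u':L/L_{\tor}\to H'=H/u(L_{\tor})$ be the induced map. We put
$$[L\to H]^\sharp=[u'^{-1}(H'^{\,\sa})\to H'^{\,\sa}].$$
It is the universal 1-motive mapping to $[L/L_{\tor}\to H']$.

\begin{lemma}\label{homdual}
Let $C$ be a chain complex in $\mathcal A$, and let $E=C^*$. Write $H_n(C)$ and
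$H^n(E)$ for the two-term complexes obtained by taking homology termwise. Then
$H_n(C)^\flat$ and $H^n(E)^\sharp$ are naturally dual.
\end{lemma}

\begin{proof}
A morphism $(f,g)$ in $\mathcal A$ with source $[F\xrightarrow{u}G]$ has the kernel
\begin{equation}\label{ker}
[\Ker f\cap u^{-1}(G_0)\to G_0],\qquad G_0=(\Ker g)^{\sa}.
\end{equation}
A morphism in $\mathcal P$ with termwise cokernel $[L\xrightarrow{u}P]$ has the
cokernel
\begin{equation}\label{coker}
[L/L_{\tor}\to P/u(L_{\tor})].
\end{equation}
Let $Z$ be the kernel of $C_n\to C_{n-1}$. By Lemma \ref{cartier}, $Z^*$ is the
cokernel of $E^{n-1}\to E^n$.

Write $H_n(C)=[F\to H]$. An extension of semiabelian varieties is semiabelian, so
the termwise cokernel of $C_{n+1}\to Z$ is $[F_0\to H^{\sa}]$. Hence, for a
1-motive $N$,
$$\Hom(H_n(C)^\flat,N)=\Ker\bigl(\Hom(Z,N)\to\Hom(C_{n+1},N)\bigr).$$
Now write $H^n(E)=[L\to H]$. The lattice of $E^{n+1}$ is torsion-free, so the
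termwise kernel of $Z^*\to E^{n+1}$ is $[L/L_{\tor}\to H']$. Hence
$$\Hom(N^*,H^n(E)^\sharp)=\Ker\bigl(\Hom(N^*,Z^*)\to\Hom(N^*,E^{n+1})\bigr).$$
The right sides agree by Lemma \ref{cartier}.
\end{proof}

\section{Picard and Albanese schemes}

Let $U$ be a reduced scheme. (For a general scheme, the objects of this section are
by definition those of its reduction.) Let $k_U$ be the integral closure of $k$ in
$H^0(U,\cO)$. It is a finite product of separably closed fields. We write $T_U$ and
$D_U$ for $T_S$ and $D_S$ with $S=\Spec k_U$. A morphism from $U$ is called
\emph{constant} if it factors through $\Spec k_U$.

\subsection{Compactifications}
A \emph{compactification} is a dense open immersion $j:U\to U'$, with $U'$ proper
and reduced and $\cO_{U'}$ integrally closed in $j_*\cO_U$. They exist by Nagata's
theorem and finiteness of normalization. Taking closures of graphs, one sees that
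finitely many morphisms from $U$ to proper schemes extend to some compactification.
We have $H^0(U',\cO)=k_U$. The Picard functor $\Pic_{U'}$ is a locally algebraic
group \cite[8.2, Theorem 3]{BLR}, and $\Pic_{U'}(k)=\Pic(U')$ because $T_U$ is
smooth. Let $Q(U')$ be the largest abelian subvariety of $\Pic_{U'}$.

\begin{lemma}\label{abmaps}
For an abelian variety $B$, pullback of invertible sheaves gives an exact sequence
$$0\to B(k_U)\to B(U')\to\Hom(B^*,Q(U'))\to0.$$
\end{lemma}

\begin{proof}
We may assume $U$ connected. Since $\Pic_{U'}$ is the Weil restriction of
$\Pic_{U'/k_U}$, we may replace $k$ by $k_U$. Suppose $U'\times Z$ has a section $e$
over $Z$. Morphisms $U'\times Z\to B$ vanishing on $e$ correspond to invertible
sheaves on $U'\times B^*\times Z$ rigidified along $e$ and along $0$, hence to
homomorphisms $B^*_Z\to(\Pic_{U'})_Z$. Such sections exist locally for the flat
topology. So the morphisms inducing a given homomorphism form a torsor under $B$.
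It is trivial, as $B$ is smooth and $k$ is separably closed.
\end{proof}

We call $U'$ \emph{admissible} if every morphism from $U$ to an abelian variety
extends to $U'$. A smooth compactification is admissible by Weil's extension
theorem, and so is any compactification dominating an admissible one.

\begin{lemma}[cf.~\cite{Sch}]
Admissible compactifications exist.
\end{lemma}

\begin{proof}
Let $\ell\ne p$ be a prime. Kummer theory identifies $\Pic(U')[\ell]$ with
$H^1(U',\mu_\ell)$. This injects into the finite group $H^1(U,\mu_\ell)$, because a
section over $U$ of a finite $U'$-scheme extends to $U'$. So $\dim Q(U')$ is
bounded; choose $U'$ for which it is largest. A morphism $b:U\to B$ extends to a
compactification $U''$ with a map $f:U''\to U'$. We have $f_*\cO=\cO$, so
$\Pic_{U'}\to\Pic_{U''}$ is a monomorphism, and $Q(U')=Q(U'')$. By Lemma
\ref{abmaps}, $b$ differs by a constant from a morphism defined on $U'$.
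\end{proof}

Fix an admissible $U'$ and put $Q_U=Q(U')$. Let $R_U$ be the group of classes of
pairs $(\cL,s)$, where $\cL$ is an invertible sheaf on $U'$ with class in $Q_U(k)$
and $s$ is a trivialization over $U$. Since $\cO_{U'}$ is integrally closed in
$j_*\cO_U$, the group $R_U$ injects into the group of boundary Weil divisors on the
normalization of $U'$. So $[R_U\to Q_U]$ is a 1-motive.

\subsection{The Albanese scheme}
\begin{definition}
The \emph{Albanese scheme} of $U$ is a morphism $u:U\to A_U$ which is universal
for morphisms from $U$ to large groups. We put $G_U=A_U^{\sa}$.
\end{definition}

For $U$ geometrically reduced this is the group scheme of \cite{R1}, and $G_U$ is
Serre's Albanese variety. In general $A_U$ is only an ind-scheme.

\begin{proposition}\label{alb}
The Albanese scheme exists. One has $A_U^f=D_U$ and $G_U^*=[R_U\to Q_U]$.
\end{proposition}

\begin{proof}
Let $G$ be semiabelian, with $G^*=[L\xrightarrow{v}B^*]$. A morphism $U\to G$
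consists of a morphism $b:U\to B$, which extends to $U'$, and of trivializations
$s_x$ over $U$ of the sheaves $b^*v(x)$, multiplicative in $x\in L$. Sending $x$ to
$(b^*v(x),s_x)$, we obtain a sequence
\begin{equation}\label{serre}
0\to G(k_U)\to G(U)\to\Hom(G^*,[R_U\to Q_U])\to0 .
\end{equation}
It is exact. Indeed, given an element on the right, choose $b$ by Lemma
\ref{abmaps}, and then choose the $s_x$ on a basis of $L$. If a morphism maps to
zero, then $b$ is constant and the $s_x$ extend to trivializations over $U'$, so
the morphism is constant.

Let $G_U$ be the semiabelian variety dual to $[R_U\to Q_U]$, and let
$u_0\in G_U(U)$ lift the identity. Put $A_U=G_U\times D_U$, and let $u$ have the
components $u_0$ and $U\to\Spec k_U\to D_U$. By (\ref{serre}) and (\ref{free}),
$\Hom(A_U,G)=G(U)$. Every morphism from $U$ to a formal group $F$ is constant, so
$\Hom(A_U,F)=F(U)$ as well.
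\end{proof}

\subsection{Base points}
Let $S\subset U$ be a finite reduced closed subscheme meeting every connected
component. Then $T_U\to T_S$ is injective. The map $S\to A_U$ gives $D_S\to A_U$,
hence an object of $\mathcal A$ and a morphism
$$\mathbf A(U,S)=[\Ker(D_S\to D_U)\to G_U],\qquad
\epsilon:\mathbf A(U,S)\to[D_S\to0].$$
Let $P(U,S)$ be the sheaf of classes of pairs $(\cL,\rho)$, where $\cL$ is an
invertible sheaf on $U'$ with class in $Q_U$ and $\rho$ is a trivialization over
$S$. It is an extension of $Q_U$ by $T_S/T_U$. Restriction of trivializations gives
an object of $\mathcal P$, and $t\mapsto(\cO,t)$ gives a morphism:
$$\mathbf P(U,S)=[R_U\to P(U,S)],\qquad e:[0\to T_S]\to\mathbf P(U,S).$$

\begin{proposition}\label{pairs}
There is an isomorphism $\mathbf A(U,S)^*\cong\mathbf P(U,S)$, natural in
$(U,U',S)$, under which $\epsilon^*=e$. In particular $\mathbf P(U,S)$ does not
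depend on $U'$.
\end{proposition}

\begin{proof}
Let $\bar A\cong Q_U^*\times D_U$ be the quotient of $A_U$ by the torus of $G_U$.
The map $U\to\bar A$ extends uniquely to $\bar u:U'\to\bar A$. Let $P'$ be the sheaf
of classes of pairs consisting of an extension of $\bar A$ by $\gm$ and a lifting
of $D_S\to\bar A$ to it. By Lemma \ref{cartier}(i), extensions of $D_U$ and of $D_S$
by $\gm$ split locally. So there is an exact sequence
$$0\to T_U\to T_S\to P'\to Q_U\to0 .$$
Restriction maps $P'$ to $P_{\mathbf A(U,S)}$, and pullback by $\bar u$ maps $P'$ to
$P(U,S)$. Both maps are morphisms of extensions of $Q_U$ by $T_S/T_U$, hence
isomorphisms.

A character $x\in R_U$ of the torus of $G_U$ gives the point $x_*A_U$ of $P'$. Its
restriction is the image of $x$ in $P_{\mathbf A(U,S)}$. Its pullback to $U'$ is
trivialized over $U$ by $u$, and the resulting pair $(\cL,s)$ is $x$, by the choice
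of $u_0$. So we have an isomorphism of complexes, visibly compatible with the maps
from $T_S$. It uses only $u$ and $\bar u$, and so it is natural.
\end{proof}

\section{The Albanese and Picard 1-motives}\label{defs}

Let $X$ be a simplicial scheme and let $n\ge0$. We replace its terms by their
reductions, and put $X_i=\emptyset$ for $i<0$.

\subsection{The Picard 1-motive}
By induction on $i$, choose admissible compactifications $X'_i$ to which the face
maps extend. The identities among the face maps persist by density. Write $\delta$
for the alternating product of the pullbacks; $\delta\delta\cL$ is canonically
trivial. For a test scheme $Z$, consider the pairs $(\cL,\alpha)$ where

(1) $\cL$ is an invertible sheaf on $X'_{n-1}\times Z$ with class in
$Q_{X_{n-1}}(Z)$;

(2) $\alpha$ is a trivialization of $\delta\cL$ on $X'_n\times Z$, and
$\delta\alpha=1$ on $X'_{n+1}\times Z$.

\noindent Divide the group of their isomorphism classes by the pairs
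$(\delta\mathcal N,1)$, where $\mathcal N$ has class in $Q_{X_{n-2}}(Z)$. Let
$P^n(X)$ be the associated sheaf. We shall see in \S\ref{dual} that it is an
algebraic group, independent of the compactifications. A cocycle
$(\cL,s)\in R_{X_{n-1}}$ gives the pair $(\cL,\delta s)$.

\begin{definition}
$m^n(X)=[H^{n-1}(R_{X_\bu})\to P^n(X)]^\sharp$.
\end{definition}

\subsection{The Albanese 1-motive}
A chain complex $A$ of large groups has a boundary map
$\partial:H_n(A^f)\to H_{n-1}(A^{\sa})$. If splittings $A_i=A_i^{\sa}\times A_i^f$
are chosen, it is induced by the component $A_n^f\to A^{\sa}_{n-1}$ of the
differential. We put
$$m_n(A)=[H_n(A^f)\xrightarrow{\partial}H_{n-1}(A^{\sa})]^\flat.$$
This is an additive functor on the homotopy category. Let $A(X)$ be the complex
with terms $A_{X_i}$ and with the alternating sum of the faces as differential.

\begin{definition}
$m_n(X)=m_n(A(X))$.
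\end{definition}

\begin{remark}\label{old}
Let $k$ be algebraically closed, $n=1$, and $X\subset X'$ as in \cite{R1}. The
$X'_i$ are admissible, and $P^1(X)^{\sa}=\Pic^{0,\red}_{X'_\bu}$. So $m^1(X)$ is the
Picard 1-motive of \cite{R1}. The Albanese 1-motive of \cite{R1} is
$[H_1(D_{X_\bu})\to H_0(G_{X_\bu})]$, whose discrete part may have torsion. Dividing
by this torsion and its image gives $m_1(X)$.
\end{remark}

\section{A duality theorem}\label{dual}

\begin{theorem}[Duality]\label{duality}
Let $X$ be a simplicial scheme over an arbitrary field $k$, and let $n\ge0$. The
1-motives $m_n(X_{k_s})$ and $m^n(X_{k_s})$ descend canonically to 1-motives
$m_n(X)$ and $m^n(X)$ over $k$. These are Cartier dual, naturally in $X$.
\end{theorem}

\begin{proof}
Assume first that $k=k_s$. By descending induction on $i\le n+1$, choose finite
reduced subschemes $S_i\subset X_i$ which meet all components and are carried into
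one another by the faces. In degrees $i\le n+1$, define a complex in $\mathcal A$ by
$$C_i=[D_{S_i}\to0]\oplus\mathbf A(X_{i-1},S_{i-1}),\qquad
d(z,a)=(dz-\epsilon a,\,-da).$$
By Proposition \ref{pairs}, its dual is
$$E^i=[0\to T_{S_i}]\oplus\mathbf P(X_{i-1},S_{i-1}),\qquad
d(t,y)=(\delta t,\,-e(t)-\delta y).$$
In view of Lemma \ref{homdual}, we have only to compute $H_n(C)$ and $H^n(E)$.

(a) \emph{The homology of $C$.} The semiabelian part gives $H_{n-1}(G_{X_\bu})$.
The formal part is the cone of the inclusion of
$\Ker(D_{S_\bu}\to D_{X_\bu})$ in $D_{S_\bu}$. So its homology is $H_n(D_{X_\bu})$,
by the map sending $(z,a)$ to the image $\bar z$ of $z$. On cycles we have $a=dz$.
The image of $a$ in $G_{X_{n-1}}$ is therefore the boundary of the image of $z$ in
$A_{X_n}$, which lifts $\bar z$. Thus the map in $H_n(C)$ is $\partial$, and
$H_n(C)^\flat=m_n(X)$.

(b) \emph{The cohomology of $E$.} The lattice part gives $H^{n-1}(R_{X_\bu})$. A
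point $(t,(\cL,\rho))$ of the group part of $E^n$ is a cocycle if and only if
$\delta t=1$ and $\delta\cL$ has a trivialization $\alpha$ with
$\alpha|_{S_n}=t\,\delta\rho$. As $T_{X_i}\to T_{S_i}$ is injective, $\alpha$ is
unique, and the condition $\delta t=1$ is equivalent to $\delta\alpha=1$. So the
cocycles are the pairs $(\cL,\alpha)$ of \S\ref{defs}, equipped with an arbitrary
trivialization $\rho$ over $S_{n-1}$. Such a $\rho$ exists locally. Dividing by the
coboundaries of $T_{S_{n-1}}$ forgets $\rho$. Dividing further by those of
$P(X_{n-2},S_{n-2})$ kills the pairs $(\delta\mathcal N,1)$. So the cohomology group
is $P^n(X)$. A cocycle $(\cL,s)$ of the lattice part maps to $(1,(\cL,s|_S))$, for
which $\alpha=\delta s$. Thus $H^n(E)^\sharp=m^n(X)$.

This proves the duality, and the assertions about $P^n(X)$ made in \S\ref{defs}.
Everything is natural for morphisms which respect the $X_i'$ and the $S_i$. Any two
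choices of these can be compared with a third, and any morphism respects suitable
choices. So the duality is canonical and natural.

For general $k$, the Galois group acts semilinearly on $m_n(X_{k_s})$ and
$m^n(X_{k_s})$, compatibly with the duality. The $X'_i$ and $S_i$ for $i\le n+1$ are
defined over a finite separable extension of $k$, and they provide a model of
$m^n(X_{k_s})$ over it. So the action is continuous, and Galois descent applies.
\end{proof}

\section{Hypercoverings}\label{hyper}

In this section $k$ is arbitrary and $n$ is fixed.

\subsection{Topologies}
A morphism of schemes is a cdh covering if and only if it is surjective on points
with values in henselian valuation rings. It is an h-covering if and only if it is
surjective on points with values in valuation rings with algebraically closed
fraction field. In each case these rings give a conservative family of points of
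the topos \cite{GL,GK}. Here a presheaf is evaluated on a $k$-algebra by taking the
colimit over the finitely generated subalgebras. By a Zariski covering we mean a
surjection which is an open immersion on each connected component. Presheaves are
assumed to take finite disjoint unions to products, and their cohomology is that of
the associated sheaves.

Let $\tau$ be one of these topologies. A \emph{$\tau$-equivalence} is a morphism of
simplicial schemes which induces isomorphisms on $\tau$-cohomology for all abelian
sheaves. A \emph{hypercovering} of a simplicial scheme $X$ is a bisimplicial scheme
$U$ over $X$ such that each $U_{s\bu}\to X_s$ is a hypercovering in the usual sense.
Let $\HC_\tau(X)$ be their category, with morphisms taken up to homotopy in the
second variable. It is cofiltered, by the usual construction with products and path
objects.

We write $A(U)$, $m_n(U)$ and $m^n(U)$ for the objects attached to the diagonal of
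$U$. By the Eilenberg--Zilber theorem, $A(U)$ is naturally homotopy equivalent to
the total complex of $A_{U_{\bu\bu}}$. Homotopic morphisms induce the same map on
$m_n$, hence on $m^n$ by Theorem \ref{duality}. Pullback of hypercoverings makes the
pro-object $(m_n(U))_{U\in\HC_\tau(X)}$ a functor of $X$.

\begin{lemma}[Verdier; cf.~{\cite[Ch.~3]{Fr}}]\label{verdier}
For a bounded complex $B$ of presheaves,
$$\HH^i_\tau(X,B)=\varinjlim_{U\in\HC_\tau(X)}H^i(\Tot B(U)).$$
\end{lemma}

\begin{proof}
For a single scheme and its usual hypercoverings, this is Verdier's theorem
\cite[Theorem 8.6]{DHI}. The functor $U\mapsto U_{t\bu}$ has a right adjoint,
compatible with homotopies. It sends $W$ to the hypercovering whose $s$-th row is
the fibre product over $X_s$ of the pullbacks of $W$ along the maps $X_s\to X_t$
indexed by $[t]\to[s]$. So the $U_{t\bu}$ are cofinal among hypercoverings of $X_t$.
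Now compare the spectral sequences for the filtration by the first index.
\end{proof}

\subsection{Yoneda's lemma}\label{yoneda}
Let $K$ be $k_s$ or $\kb$. For a complex $B$ of large groups over $K$, in degrees
$\ge0$, let $B^+$ be the complex of sheaves
$$\Ker d_{n+1}\to B_{n+1}\to\cdots\to B_0 .$$
Let $\mathcal K$ be the full subcategory of the homotopy category formed by the
$B^+$. Then $[A,B^+]=[A^+,B^+]$, and $m_n$ is an additive functor on $\mathcal K$.

Write $\pi_*B^+$ for the complex of presheaves $Z\mapsto B^+((Z_K)_{\red})$ on
$k$-schemes. By Lemma \ref{verdier} and the universal property of the Albanese
scheme,
\begin{equation}\label{prorep}
\HH^0_\tau(X,\pi_*B^+)=\varinjlim_{U\in\HC_\tau(X)}[A(U_K)^+,B^+].
\end{equation}
So the left side is pro-represented on $\mathcal K$ by the system $A(U_K)^+$. We
draw the following conclusion from Yoneda's lemma.

\smallskip
\noindent$(\ast)$ \emph{A natural transformation between two functors of the form
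{\rm(\ref{prorep})} induces a morphism, in the opposite direction, between the
pro-objects $(m_n(U_K))$. This is an isomorphism if the transformation is one. It
is an isomorphism of pro-objects of the isogeny category if the transformation is an
isomorphism after tensoring with $\Q$.}
\smallskip

For $K=\kb$ the terms of $A(U_K)$ are smooth. It is then enough to have the
transformation for complexes $B$ of smooth large groups. We may also replace the top
term of $B^+$ by its reduction, which is again a smooth large group.

\begin{proposition}\label{formal}
The pro-object $(m_n(U))_{U\in\HC_{\cdh}(X)}$ commutes with base change to $k_s$,
and takes cdh-equivalences to isomorphisms.
\end{proposition}

\begin{proof}
Take $K=k_s$. The second assertion follows from $(\ast)$. For the first, we must
show that $\HH^*_{\cdh}(X,\pi_*F)=\HH^*_{\cdh}(X_{k_s},F)$ for a presheaf $F$ on
$k_s$-schemes, where $(\pi_*F)(Z)=F(Z_{k_s})$. The stalk of $\pi_*F$ at a henselian
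valuation ring $V$ is $F(V\otimes_kk_s)$. Each connected component of
$\Spec(V\otimes_kk_s)$ is the spectrum of a henselian valuation ring. So points with
values in $V\otimes_kk_s$ lift along cdh coverings: a lifting exists on each
component, and spreads to an open and closed neighbourhood. Hence $\pi_*$ takes an
injective resolution of the sheaf associated with $F$ to one of the sheaf associated
with $\pi_*F$.
\end{proof}

\section{Smooth schemes}

In this section $k$ is algebraically closed. For a smooth scheme $Z$, let $\NS(Z)$
be the cokernel of $Q_Z(k)\to\Pic(Z)$. We call $Z$ \emph{small} if $\NS(Z)=0$.

Let $Z^\circ\subset Z$ be open and dense. An admissible compactification of $Z$ is
normal, and is admissible for $Z^\circ$ by Weil's extension theorem. So
$Q_{Z^\circ}=Q_Z$, and there is an exact sequence
\begin{equation}\label{ns}
0\to R_Z\to R_{Z^\circ}\to\Div_{Z-Z^\circ}(Z)\to\NS(Z)\to\NS(Z^\circ)\to0,
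\end{equation}
whose middle term is the group of divisors on $Z$ supported off $Z^\circ$.

\begin{lemma}\label{small}
{\rm (i)} Every smooth scheme is covered by small open subschemes.

{\rm (ii)} For every simplicial scheme $X$ there is an h-equivalence $Y\to X$ such
that all the $Y_s$ are smooth and small.
\end{lemma}

\begin{proof}
(i) Let $Z$ be smooth, connected and affine. The Weil divisors on a normal
projective variety form a finitely generated group modulo algebraic equivalence
\cite{LN}, so the same holds for $Z$. An algebraically trivial class on $Z$ has the
form $\cL_c\otimes\cL_{c'}^{-1}$, where $\cL$ is an invertible sheaf on $Z\times C$
and $C$ is a smooth projective connected curve. The sheaf $\cL$ defines a morphism
from $Z$ to a component of $\Pic_C$, and the class is the pullback of an
algebraically trivial class on this abelian variety. So it comes from $Q_Z(k)$. Thus
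$\NS(Z)$ is finitely generated. Any open subscheme on which a set of generators is
trivial is small.

(ii) By (i) and de Jong's theorem \cite[4.1]{dJ}, every scheme has an h-covering by a
small smooth scheme. Construct $Y$ by induction on skeleta, as in \cite[6.2.5]{De}.
Take for the nondegenerate part of $Y_s$ such a covering of
$X_s\times_{(\cosk_{s-1}X)_s}(\cosk_{s-1}Y)_s$. Then $Y\to X$ is a trivial Kan
fibration at each of the points of the h-topos described in \S\ref{hyper}.
\end{proof}

\begin{proposition}\label{zar}
Let $Y$ be a simplicial scheme with small smooth terms. Then $m_n(W)\to m_n(Y)$ is an
isomorphism for every Zariski hypercovering $W$ of $Y$.
\end{proposition}

\begin{proof}
Filtering by the first index, we are reduced to the following assertion. If
$W_\bu$ is a Zariski hypercovering of a small connected scheme $Z$, then
$D_{W_\bu}\to\Z$ and $G_{W_\bu}\to G_Z$ are quasi-isomorphisms.

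For $z\in Z$, the fibre $\Sigma_z$ of $W_\bu$ over $z$ is a contractible simplicial
set. For the generic point $\eta$ we have $\Sigma_z\subset\Sigma_\eta=\pi_0(W_\bu)$.
Since $D_{W_\bu}=\Z[\Sigma_\eta]$, the first map is a quasi-isomorphism. By
Proposition \ref{alb} and (\ref{ns}), the map
$G_{W_\bu}\to G_Z\otimes\Z[\Sigma_\eta]$ is surjective, and its kernel is a complex
of tori. As $\NS(Z)=0$, the complex of their characters is the sum of relative
cochain complexes
$$\bigoplus_{\operatorname{codim}z=1}C^\bu(\Sigma_\eta,\Sigma_z;\Z).$$
This is acyclic.
\end{proof}

\section{1-motives associated with arbitrary schemes}

\begin{theorem}[Stabilization and duality]\label{main}
Let $X$ be a simplicial scheme over an arbitrary field $k$, and let $n\ge0$. The
systems $m_n(U)$ and $m^n(U)$, for $U\in\HC_{\cdh}(X)$, are essentially constant.
Their limits
$$M_n(X)=\varprojlim m_n(U),\qquad M^n(X)=\varinjlim m^n(U)$$
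are 1-motives over $k$, functorial in $X$ and naturally Cartier dual.
\end{theorem}

We call them the $n$-th \emph{Albanese} and \emph{Picard 1-motives} of $X$. The proof
rests on the criterion of the next lemma and occupies \S\S\ref{crit}--\ref{end}.

\subsection{A criterion}\label{crit}
\begin{lemma}\label{const}
Let $(N_i)$ be a cofiltered system of 1-motives over $k$, and $M$ a 1-motive over
$\kb$. Let $g_i:M\to(N_i)_{\kb}$ be compatible morphisms which define an isomorphism
of pro-objects of the isogeny category. Then $(N_i)$ is essentially constant, and the
map from $M$ to its limit is an isogeny.
\end{lemma}

\begin{proof}
By (\ref{ker}) and (\ref{coker}), 1-motives have kernels and cokernels, and these
commute with extension of the field. Call the kernel of the cokernel of $f$ the
\emph{image} of $f$. Its semiabelian part is the usual image, and its lattice contains
the usual image with finite index. A morphism factors through it as soon as a nonzero
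multiple does.

Let $I_i$ be the image of $g_i$. The inverse of $(g_i)$ is represented by $h/m$, for
some $h:(N_{i_0})_{\kb}\to M$ and some integer $m\ge1$. We restrict to the indices over
$i_0$. Then $g_i$ has a left inverse up to $m$, so $M\to I_i$ is an isogeny. For each
$i$ there is a transition map $t:N_j\to N_i$ such that $mt$ factors through $g_i$ over
$\kb$. So $I_i$ is also the image of $t$. It follows that $I_i$ is defined over $k$,
and that $(I_i)\to(N_i)$ is an isomorphism of pro-objects.

For $j\to i$ we have $\deg(M\to I_i)=\deg(M\to I_j)\deg(I_j\to I_i)$. Choose $i$ with
$\deg(M\to I_i)$ least. Then every $I_j\to I_i$ is an isomorphism.
\end{proof}

\subsection{Results up to isogeny}
In this subsection and the next, $k$ is separably closed, and $\pi_*$ refers to
$K=\kb$.

Let $H$ be a smooth group over a field of characteristic $p>0$. For a quasi-compact
separated scheme $Z$ over that field, with perfection $Z_{\perf}$, we have
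\begin{equation}\label{frob}
H(Z)\otimes\Q=H(Z_{\perf})\otimes\Q .
\end{equation}
Indeed, $H(Z_{\perf})$ is the colimit of the groups $H^{(p^r)}(Z)$ along the Frobenius
maps, and the Verschiebung inverts these up to $p$.

\begin{lemma}\label{insep}
For a simplicial scheme $U$, there is a natural isogeny $m_n(U_{\kb})\to m_n(U)_{\kb}$.
\end{lemma}

\begin{proof}
We may assume $p>0$. For a reduced scheme $Z$, the universal property gives
$A_{Z_{\kb}}\to(A_Z)_{\kb}$. On formal parts it is dual to the projection of
$(T_Z)_{\kb}$ onto its largest torus quotient. The kernel of this projection is
unipotent, hence killed by a power of $p$.

On semiabelian parts it is an isogeny. To see this, let $G$ be semiabelian over $k$.
Torsion points of order prime to $p$ are rational and dense, so homomorphisms of
semiabelian varieties do not change on passing to $\kb$. By (\ref{serre}), the map
$$\Hom((G_Z)_{\kb},G_{\kb})\to\Hom(G_{Z_{\kb}},G_{\kb})$$
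is therefore the map $G(Z)\to G((Z_{\kb})_{\red})$ taken modulo constants. By
(\ref{frob}), applied to $Z$ and $\Spec k_Z$ and to their reduced base changes, it is
bijective after tensoring with $\Q$. This suffices, since every semiabelian variety
over $\kb$ has a Frobenius twist defined over $k$.

Homology and the operation $\flat$ commute with the extension $\kb/k$, so we get the
required map. In characteristic $p$, the operation $\flat$ alters each term only by
groups killed by a nonzero integer. Hence the map is an isogeny.
\end{proof}

\begin{lemma}\label{rational}
Let $B$ be a bounded complex of smooth large groups over $\kb$. Then
$$\HH^*_{\cdh}(X,\pi_*B)\otimes\Q\xrightarrow{\ \sim\ }\HH^*_{\mathrm h}(X_{\kb},B\otimes\Q).$$
\end{lemma}

\begin{proof}
We may assume that $B$ is a single group. Put
$\Phi^i(Z)=H^i_{\mathrm h}(Z_{\kb},B\otimes\Q)$. By the Leray spectral sequence, it is
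enough to show for a henselian valuation ring $V$ over $k$ that $\Phi^i(V)=0$ for
$i>0$ and that $\Phi^0(V)=(\pi_*B)(V)\otimes\Q$.

Let $Z$ be normal and integral, and let $Z'$ be its normalization in a finite normal
extension of its function field, with automorphism group $\Gamma$. The maps $Z'\to Z$
and $\Gamma\times Z'\to Z'\times_ZZ'$ are finite and surjective. So
$F(Z_{\kb})=F(Z'_{\kb})^\Gamma$ for every h-sheaf $F$. Applying this to an injective
resolution by sheaves of $\Q$-vector spaces, we get $\Phi^i(Z)=\Phi^i(Z')^\Gamma$.

Let $V^+$ be the integral closure of $V$ in an algebraic closure of its fraction field,
and let $\Gamma$ now be the group of $V$-automorphisms of $V^+$. The ring $V$ is a
filtered union of finitely generated normal subalgebras. Passing to the limit, we find
$\Phi^i(V)=\Phi^i(V^+)^\Gamma$. Since $V$ is henselian,
$(V^+\otimes_k\kb)_{\red}=V^+$ is a valuation ring, and so a point of the h-topos. Hence
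$\Phi^i(V)=0$ for $i>0$, and
$$\Phi^0(V)=(B(V^+)\otimes\Q)^\Gamma=B((V^+)^\Gamma)\otimes\Q.$$
The ring $(V^+)^\Gamma$ is $V$ if $p=0$. If $p>0$ it is the perfection of
$(V\otimes_k\kb)_{\red}$, and we apply (\ref{frob}).
\end{proof}

\subsection{An integral comparison map}
\begin{proposition}\label{lambda}
Let $Y\to X_{\kb}$ be an h-equivalence with $Y$ smooth. There is a homomorphism
$$\lambda:\HH^0_{\cdh}(X,\pi_*B)\to\HH^0_{\Zar}(Y,B),$$
natural in the bounded complex $B$ of smooth large groups over $\kb$, such that
$\lambda\otimes\Q$ is bijective. On classes of cocycles of $\Tot(\pi_*B)(X)$ it is given
by pullback.
\end{proposition}

\begin{proof}
(a) \emph{A cdh sheaf.} On smooth $\kb$-schemes, a smooth large group is a homotopy
invariant Nisnevich sheaf with transfers, functorially in the group
(\cite[Lemma 3.2]{SS}, \cite[\S3]{Or}). So $B$ defines an object of
$DM^{\mathrm{eff}}(\kb)$, which represents the Zariski hypercohomology of $B$ on smooth
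schemes \cite[Lectures 13, 14]{MVW}. By the cancellation theorem \cite{Vo}, the functor
$DM^{\mathrm{eff}}(\kb)\to DM(\kb)$ is fully faithful. Let $\mathbf E_B\in SH(\kb)$ be the
motivic spectrum underlying the image of $B$. For a scheme $f:Z\to\Spec\kb$, consider the
mapping spectrum
$$\cF_B(Z)=\operatorname{map}_{SH(Z)}(\mathbf 1_Z,f^*\mathbf E_B).$$
This presheaf of spectra is functorial in $B$ and has three properties.

(1) On smooth schemes it is $R\Gamma_{\Zar}(-,B)$, by construction.

(2) It is a cdh sheaf. This holds for every motivic spectrum, by a theorem of Cisinski
\cite[Proposition 3.7]{Ci}; see also \cite[Proposition 3.30]{BEM}.

(3) $\cF_B\otimes\Q$ satisfies descent for h-hypercoverings. Indeed, $\mathbf 1_Z$ is
compact, so $\cF_B\otimes\Q$ is the presheaf defined by $\mathbf E_B\otimes\Q$. This is a
module over the rational motivic cohomology spectrum, hence a Beilinson motive
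\cite[14.2.16]{CD}. Cohomology with coefficients in a Beilinson motive satisfies h-descent
on quasi-excellent schemes \cite[14.3.4]{CD}.

(b) \emph{A map $B\to\cF_B$.} We claim that a smooth large group $H$, viewed as a presheaf
of spectra on $\kb$-schemes, is the left Kan extension of its restriction to smooth schemes.
The value of that extension at $Z$ is a colimit over the opposite of the category of
morphisms from $Z$ to smooth schemes. This category has finite products, so the colimit is
sifted. A sifted colimit of connective spectra is computed on underlying spaces. As a
presheaf of sets, $H$ is a filtered union of presheaves represented by smooth schemes, and
for these the claim is Yoneda's lemma.

The claim passes to bounded complexes. So the map $B\to\cF_B$ given by (1) on smooth schemes
extends to all schemes, naturally in $B$. Every scheme has an h-covering by a smooth one,
and on smooth schemes the map is a Zariski-local equivalence. So it is an h-local
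equivalence. By (3), it identifies $\cF_B\otimes\Q$ with $R\Gamma_{\mathrm h}(-,B\otimes\Q)$.

(c) \emph{The map $\lambda$.} By (2), the presheaf
$Z\mapsto\cF_B(Z_{\kb})=\cF_B((Z_{\kb})_{\red})$ is a cdh sheaf on $k$-schemes. By (b) it
receives a map from $\pi_*B$, and hence from $R\Gamma_{\cdh}(-,\pi_*B)$. Evaluating on
simplicial schemes by totalization, we define $\lambda$ as the composite
$$\HH^0_{\cdh}(X,\pi_*B)\to\pi_0\cF_B(X_{\kb})\to\pi_0\cF_B(Y)=\HH^0_{\Zar}(Y,B).$$
The map $\cF_B\to\cF_B\otimes\Q$ gives a commutative square
$$\begin{CD}
\HH^0_{\cdh}(X,\pi_*B)\otimes\Q @>{\lambda\otimes\Q}>> \HH^0_{\Zar}(Y,B)\otimes\Q\\
@VVV @VVV\\
\HH^0_{\mathrm h}(X_{\kb},B\otimes\Q) @>>> \HH^0_{\mathrm h}(Y,B\otimes\Q).
\end{CD}$$
The left map is bijective by Lemma \ref{rational}, the right map by (1) and (b), and the
bottom map by hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
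Choose $Y\to X_{\kb}$ as in Lemma \ref{small}(ii). Let $W$ run over $\HC_{\Zar}(Y)$ and $U$
over $\HC_{\cdh}(X_{k_s})$. We have morphisms of pro-objects of 1-motives over $\kb$
\begin{equation}\label{chain}
m_n(Y)\xleftarrow{\ \sim\ }(m_n(W))\longrightarrow(m_n(U_{\kb}))\longrightarrow(m_n(U)_{\kb}).
\end{equation}
The first is an isomorphism by Proposition \ref{zar}. The second is obtained from $\lambda$ by
$(\ast)$, and the third is that of Lemma \ref{insep}. These two are isomorphisms of pro-objects
of the isogeny category. By Proposition \ref{formal}, the last term does not change if $U$ runs
over $\HC_{\cdh}(X)$ instead. Lemma \ref{const} now shows that
$(m_n(U))_{U\in\HC_{\cdh}(X)}$ is essentially constant. This pro-object is functorial in $X$,
and by Theorem \ref{duality} its Cartier dual is the ind-object $(m^n(U))$. \qed

\subsection{Properties}
We state them for $M_n$; those of $M^n$ follow by duality.

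\begin{corollary}\label{props}
{\rm (i) (descent)} $M_n$ takes cdh-equivalences to isomorphisms and h-equivalences to
isogenies.

{\rm (ii) (base change)} One has $M_n(X_{k_s})=M_n(X)_{k_s}$, and the natural map
$M_n(X_{\kb})\to M_n(X)_{\kb}$ is an isogeny.

{\rm (iii)} If $k=\kb$ and $X$ has small smooth terms, then $M_n(X)=m_n(X)$.
\end{corollary}

\begin{proof}
The isomorphisms in (i) and (ii) are Proposition \ref{formal}. The isogenies follow from
$(\ast)$ and Lemmas \ref{insep} and \ref{rational}, the latter applied over both $k_s$ and $\kb$.
For (iii), take $Y=X$ in (\ref{chain}). We get an isogeny $m_n(X)\to M_n(X)$. By the last
assertion of Proposition \ref{lambda}, the projection $M_n(X)\to m_n(X)$ is a left inverse to it.
So both are isomorphisms.
\end{proof}

\begin{remark}
Let $k=\kb$. By \cite{BK}, the complex $\operatorname{LAlb}(Z)$ of a smooth scheme differs from
$A_Z$ only by the dual of $\NS(Z)$. So for $Y\to X$ as in Lemma \ref{small}(ii), the 1-motive
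$m_n(Y)$ computes the $\mathrm L_n\mathrm{Alb}(X)$ of \cite{BK} up to isogeny. By Corollary
\ref{props}, $M_n(X)$ lies in this isogeny class. We make no use of this comparison.
\end{remark}

\section{Normal schemes and curves}

\subsection{Degree one}
\begin{theorem}\label{normal}
Let $X$ be a simplicial scheme over an arbitrary field, with normal and geometrically reduced
terms. Then $M_1(X)=m_1(X)$ and $M^1(X)=m^1(X)$.
\end{theorem}

By Remark \ref{old}, Theorem \ref{main} therefore contains the duality theorem of \cite{R1}. For
the proof we may assume $k=k_s$. All terms of hypercoverings are replaced by their reductions.

\begin{lemma}\label{desc}
Let $W_\bu$ be a cdh hypercovering of a normal scheme $Z$.

{\rm (i)} $H^0(G(W_\bu))=G(Z)$ for every locally algebraic group $G$.

{\rm (ii)} $H^1(\Z(W_\bu))=0$.
\end{lemma}

\begin{proof}
(i) Given a cocycle $W_0\to G$, let $\Gamma$ be the image of $W_0$ in $Z\times G$. Its inverse image
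in $W_0\times G$ is the graph. Since cdh coverings are universally submersive, $\Gamma$ is closed;
give it the reduced structure. The map $\Gamma\to Z$ is bijective on points with values in fields
and in henselian valuation rings. So it is finite and birational, hence an isomorphism.

(ii) Let $\ell\ne p$ be a prime. The group $H^1((\Z/\ell)(W_\bu))$ injects into
$H^1_{\mathrm h}(Z,\Z/\ell)$, which is the \'etale cohomology group \cite[\S10]{SV}. Its classes vanish
on $W_0$, hence on a dense open subscheme of $Z$, hence on $Z$ by normality. So the finitely generated
free group $H^1(\Z(W_\bu))$ is divisible by $\ell$, and is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Let $U$ be a cdh hypercovering of $X$. We show that $f:m_1(U)\to m_1(X)$ is an epimorphism with a left
inverse.

By Lemma \ref{desc}, $H^1(\Z(X))=H^1(\Tot\Z(U))$, so $f$ is bijective on lattices. A morphism from $X_0$ to
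a semiabelian variety which becomes constant on $U_{00}$ has finite image, and so is constant. Hence
$G_{U_{00}}\to G_{X_0}$ is surjective, and $f$ is an epimorphism.

Write $N=m_1(U)=[L\xrightarrow{v}G]$, and view it as a complex of large groups in degrees $1$ and $0$.
Then $m_1(N)=N$. By Lemma \ref{desc}, $[A(X),N]=[A(U),N]$. So to find a left inverse to $f$, it suffices to
find a chain map $A(U)\to N$ which induces the identity on $m_1$.

Split the terms of $A(U)$ as $G_i\times D_i$, and let $c:D_1\to G_0$ be the component of the differential.
We have projections $\phi:H_1(D_\bu)\to L$ and $\psi:G_0\to G$, with $v\phi=\psi c$ on cycles. A homomorphism
from a formal group to $L$ is the same as a homomorphism on its $\kb$-points, and taking $\kb$-points is
exact. Since $D_0(\kb)$ is free, $\phi$ extends to $\tilde\phi:D_1/dD_2\to L$. The map $v\tilde\phi-\psi c$
vanishes on cycles, so it factors through $dD_1\subset D_0$.

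We claim that $dD_1$ is a direct summand of $D_0$. The quotient is $D_S$, where $S$ is the spectrum of the
equalizer of $k_{U_{00}}\rightrightarrows k_{U_{11}}$. By Lemma \ref{desc}(i) for the additive group, this
algebra is contained in $k_{X_0}$. Every component of $X_0$ is geometrically reduced, so it has a rational
point, and this point lifts to $U_{00}$. Hence $S$ is a disjoint union of rational points which lift to
$U_{00}$. These split $D_0\to D_S$.

So $v\tilde\phi-\psi c=\gamma d$ for some $\gamma:D_0\to G$. The maps $\tilde\phi$ in degree $1$ and
$(\psi,\gamma)$ in degree $0$ form the required chain map.
\end{proof}

\begin{example}[Curves]
Let $C$ be a seminormal curve over $k=\kb$. The \v Cech nerve $C_\bu$ of its normalization is a smooth cdh
hypercovering. By Corollary \ref{props} and Theorem \ref{normal}, $M_1(C)=m_1(C_\bu)$ and
$M^1(C)=m^1(C_\bu)$. By \cite[\S6]{R1}, these are Lichtenbaum's $h_1(C)$ and Deligne's $H^1_m(C)(1)$.
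\end{example}

\subsection{Two limitations}
The following examples show that neither the class of hypercoverings nor the base change statement can be
replaced by the more obvious one.

\begin{example}\label{exfrob}
Theorem \ref{main} fails for proper hypercoverings, and for h-hypercoverings. Let $E$ be an elliptic curve
over $\mathbb F_p$. Each power of the Frobenius map $E\to E$ is a constant proper hypercovering. Suppose the
system were essentially constant, with limit $M$. The map $M\to m_1(E)=[0\to E]$ would factor through all
powers of Frobenius, and so would vanish. Then $m_1(U)\to m_1(E)$ would vanish for some hypercovering $U$. This
is impossible, since $U_{00}\to E$ is surjective.
\end{example}

\begin{example}\label{exinsep}
No theory of 1-motives over $k$ can give the usual ones after base change to $\kb$. Let $k$ be separably closed
and imperfect. Let $E$ be an elliptic curve over $k$, let $x$ be a closed point of degree $p$, and let
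$\bar x\in E(\kb)$ lie over it. Put $X=E-\{0,x\}$. By Theorem \ref{normal},
$$M^1(X)=[\Z\xrightarrow{1\mapsto p\bar x}E],\qquad
M^1(X_{\kb})=[\Z\xrightarrow{1\mapsto\bar x}E_{\kb}].$$
So the isogeny of Corollary \ref{props}(ii) has degree $p$. The second 1-motive has no model over $k$ at all:
isomorphisms of abelian varieties descend from $\kb$ to $k$, so a model would make $\bar x$ rational.
\end{example}

\end{document}
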